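\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{exampleA}[theoremA]{Example}
\newtheorem{lemma}{Lemma}[subsection]
\renewcommand{\thelemma}{\thesubsection.\Alph{lemma}}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\ing}{\mathsf{ing}}
\DeclareMathOperator{\spn}{span}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gsf}{\mathsf{G}}
\newcommand{\Xsf}{\mathsf{X}}
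\newcommand{\Ysf}{\mathsf{Y}}
\newcommand{\Esf}{\mathsf{E}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Ccal}{\mathcal{C}}

\title{A Sharp Spectral Bound for the Ingleton Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ingleton inequality is valid for ranks of linear subspaces, but
Shannon entropies can violate it. Let $(X,Y)$ be a uniformly random edge
of a biregular bipartite graph with top eigenvalues $\lambda_1,\lambda_2$
and with density bounded away from one. Matveev and Romashchenko proved
that the violation for a quadruple $(X,Y,A,B)$ is then at most
$\log(\lambda_2^2/\lambda_1)+O(\log H(XYAB))$. We determine the worst
violation up to an additive constant: among the graphs with
$\log(\lambda_2^2/\lambda_1)\le\Delta$, where $\Delta\ge0$, it lies
between $\Delta-5$ and $\Delta+16$. In particular, for a random flag of a
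projective plane the Ingleton inequality holds up to an absolute
constant. The upper bound is a special case of an inequality for
arbitrary, not necessarily uniform, pairs $(X,Y)$ in terms of their
maximal correlation. We also find the leading term of the worst violation
when the two degrees of the graph are prescribed. This refutes a proposed
strengthening of the spectral bound for unbalanced expanders.
\end{abstract}

\section{Introduction}

\subsection{Ingleton inequality}
For four jointly distributed random variables put
\[
  \ing(X,Y,A,B):=I(X;Y|A)+I(X;Y|B)+I(A;B)-I(X;Y).
\]
Ingleton~\cite{Ing71} showed that the corresponding combination of ranks
of linear subspaces is non-negative. For entropies it can be
negative~\cite{MS95,ZY98}, and the size of the \emph{violation} $-\ing$
is a basic parameter in the study of the four-variable entropy region.
One way to approach it is to fix the pair $(X,Y)$ and minimize $\ing$
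over all $A,B$. This is hard even for small pairs, and no bound on the
alphabets of $A$ and $B$ is known to suffice; see~\cite{CC26}.

\subsection{Perturbed Ingleton inequalities}
Non-Shannon-type inequalities bound the violation when the mutual
information of $X$ and $Y$ is nearly extractable~\cite{MMRV02}, or when
certain conditional mutual informations are small~\cite{MR25,Csi26}.

Matveev and Romashchenko~\cite{MR26a} found a bound of a different kind.
Let $(X,Y)$ be a uniformly random edge of a biregular bipartite graph
with degrees $d_1,d_2$ and two largest eigenvalues $\lambda_1,\lambda_2$;
we call this a \emph{uniform pair}. They proved that if
$I(X;Y)\ge\varepsilon_0>0$, then for all $A,B$
\begin{equation}\label{eq:MR}
  \ing(X,Y,A,B)\ge-\log\frac{\lambda_2^2}{\lambda_1}
  -O_{\varepsilon_0}\bigl(\log H(XYAB)\bigr).
\end{equation}
In~\cite{MR26b} they showed that on balanced expanders, where
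\eqref{eq:MR} is strongest, the inequality of~\cite{MMRV02} gives
essentially nothing beyond Shannon inequalities. To our knowledge
\eqref{eq:MR} is the best spectral bound available.

The error term in~\eqref{eq:MR} is unbounded as $A$ and $B$ vary, so
\eqref{eq:MR} does not bound the infimum of $\ing$ for a given pair. Two
questions are raised in~\cite[Section~7.1]{MR26a}. First, can the error
term be reduced to $O(\log H(XY))$, or to $O(1)$? Second, can
$\lambda_1=\sqrt{d_1d_2}$ be replaced by the larger degree, so that
\begin{equation}\label{eq:proposed}
  \ing(X,Y,A,B)\overset{?}{\ge}
  -\log\frac{\lambda_2^2}{\max\{d_1,d_2\}}-O\bigl(\log H(XYAB)\bigr)\,?
\end{equation}
We show that the error term can be made constant, and that
\eqref{eq:proposed} is false.

\subsection{Our setup and the main results}
Our bound needs neither uniformity nor a condition on $I(X;Y)$. The role
of the spectrum is played by the maximal correlation of the pair, which
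for a uniform pair equals $\lambda_2/\lambda_1$. Logarithms are natural,
and $\log^+t:=\log\max\{1,t\}$.

\begin{theoremA}[Main result, see Section~\ref{s:bound}]\label{th:A}
Let $(X,Y)$ be any pair of finite-valued random variables, with
distribution $p$ and maximal correlation $\rho$. Then for all $A,B$
jointly distributed with $(X,Y)$,
\[
  \ing(X,Y,A,B)\ge
  -\sum_{x,y}p(x,y)\log^+\frac{\rho^2}{\sqrt{p(x|y)\,p(y|x)}}\;-\;16 .
\]
In particular, for a uniform pair,
\begin{equation}\label{eq:uniform}
  \ing(X,Y,A,B)\ge-\log^+\frac{\lambda_2^2}{\lambda_1}-16 .
\end{equation}
\end{theoremA}

As a bound in terms of $\lambda_2^2/\lambda_1$, inequality
\eqref{eq:uniform} is optimal except for the value of the constant. For
$\Delta\ge0$ let $\Phi(\Delta)$ be the supremum of $-\ing(X,Y,A,B)$ over
all uniform pairs with $\lambda_2^2/\lambda_1\le e^{\Delta}$ and all
$A,B$.

\begin{theoremA}[See Section~\ref{s:additive}]\label{th:B}
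For every $\Delta\ge0$ we have
$\;\Delta-5\le\Phi(\Delta)\le\Delta+16$.
\end{theoremA}

The graphs used for Theorem~\ref{th:B} have equal and very large degrees,
so one could still hope for a better bound for other degrees.
Inequality~\eqref{eq:uniform} and a Shannon-type inequality
(Appendix~\ref{s:shannon}) give
\begin{equation}\label{eq:both}
  -\ing(X,Y,A,B)\le
  \min\Bigl\{\log d_1,\ \log d_2,\
  \log^+\frac{\lambda_2^2}{\lambda_1}+16\Bigr\}.
\end{equation}
This is sharp to first order in the whole range of $d_1,d_2,\lambda_2$.

\begin{theoremA}[See Section~\ref{s:degrees}]\label{th:C}
Let $\ell\ge h_1\ge h_2$ be real numbers such that
$v:=\min\{h_2,\ \ell-\frac{h_1+h_2}{2}\}$ is positive. There is a
sequence of quadruples $(X,Y,A,B)$, indexed by $n\to\infty$, in which
$(X,Y)$ is a uniform pair,
\[
  \log d_1=h_1n^2+O(n),\qquad \log d_2=h_2n^2+O(n),\qquad
  2\log\lambda_2\le\ell n^2+O(n),
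\]
and
\[
  \ing(X,Y,A,B)\le-vn^2+O(n^{3/2}),\qquad \log H(XYAB)=O(n).
\]
\end{theoremA}

The condition $\ell\ge h_1$ loses nothing: by~\eqref{eq:trace} below,
every graph of density at most $1/2$ has
$\lambda_2^2\ge\frac12\max\{d_1,d_2\}$, while on denser graphs the
violation is at most $I(X;Y)\le\log2$.

\subsection{Examples}
\begin{exampleA}\label{ex:plane}
The incidence graph of a projective plane of order $q$ has
$\lambda_1=q+1$ and $\lambda_2=\sqrt q$. Hence a random incident
point-line pair $(X,Y)$ satisfies $\ing(X,Y,A,B)\ge-16$ for all $q$ and
all $A,B$. The existence of such a constant was asked about
in~\cite[Section~7.1.2]{MR26a}.
\end{exampleA}

\begin{exampleA}
Apply Theorem~\ref{th:C} with $(h_1,h_2,\ell)=(3,1,3)$. For these
unbalanced expanders, \eqref{eq:proposed} would give $\ing\ge-O(n)$. In
fact $\ing\le-n^2+O(n^{3/2})$. Thus the violation is
$(1-o(1))H(X|Y)$, asymptotically the most that Shannon inequalities
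permit.
\end{exampleA}

\subsection{Proof technique}
The proof of~\eqref{eq:MR} splits the distribution into almost-uniform
parts, and this is the source of the logarithmic term. We keep the two
ways of estimating $\ing$ used in~\cite{MR26a}, but apply them to single
atoms. Information inequalities are replaced by likelihood ratios of
expectation at most one, as in the proofs of conditional inequalities
in~\cite{ZY97,KR13}. Separating the two kinds of atoms amounts to a
triangular truncation of a matrix, and the usual dyadic decomposition of
such a truncation (compare~\cite{KP70}) produces an unbounded number of
terms. The main step is to adapt the decomposition to the law of $B$ and
to use expansion a second time, after which the terms decay
geometrically. This is done in Section~\ref{s:bound}.

Section~\ref{s:additive} starts from a violation built on rook
placements. It was suggested by the linear-size induced matchings in the
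hypercube; see~\cite{FHS17}. Many copies of it are glued into an
expander, whose spectrum is estimated by a theorem of Brailovskaya and
van Handel~\cite{BvH24}.

Section~\ref{s:degrees} uses Behrend's progression-free
sets~\cite{Beh46} in the manner of Ruzsa and Szemer\'edi~\cite{RS78}.
Distributions built from such sets appear in~\cite{NSA26}, where they are
used to show that the closure of the four-variable entropy region is not
semialgebraic, and we claim no novelty for this ingredient. What we need
in addition is control of the spectrum, which comes from a random
construction in the spirit of Alon and Roichman~\cite{AR94}.
Section~\ref{s:discussion} lists what remains open.

\section{Preliminaries}
\subsection{Notations}
Random variables whose entropy is taken have finite alphabets. An
\emph{atom} is a value of positive probability. We write $[n]$ for an
index set of size $n$ and $\|\cdot\|$ for the Euclidean norm of a vector
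or the operator norm of a matrix. H\"older's inequality is used in the
form
\[
  \E\prod_iV_i^{\,t_i}\le\prod_i(\E V_i)^{t_i}
  \qquad\text{for } V_i\ge0,\quad t_i>0,\quad \sum_it_i\le1 .
\]

\subsection{Random variables}
The \emph{maximal correlation} of $(X,Y)$ is the least $\rho\in[0,1]$
such that $\E[F(X)G(Y)]\le\rho\,(\E F^2\,\E G^2)^{1/2}$ for all real
functions $F(X),G(Y)$ of mean zero. Subtracting the means and summing
over coordinates, we get for all functions with values in a real Hilbert
space
\begin{equation}\label{eq:rho}
  \E\langle F(X),G(Y)\rangle\le\langle\E F,\E G\rangle
  +\rho\,\bigl(\E\|F\|^2\;\E\|G\|^2\bigr)^{1/2}.
\end{equation}

\subsection{Graphs and random variables}\label{s:graphs}
Let $\Gsf=(\Xsf\sqcup\Ysf,\Esf)$ be a simple biregular bipartite graph
with at least two edges, with left degree $d_1$ and right degree $d_2$.
For the uniform pair on $\Gsf$ we have $p(y|x)=1/d_1$ and $p(x|y)=1/d_2$
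on edges, and the density $\delta:=|\Esf|/(|\Xsf||\Ysf|)$ equals
$e^{-I(X;Y)}$. If $M$ is the $\Xsf\times\Ysf$ biadjacency matrix and $J$
is the all-one matrix, then
\[
  \lambda_1=\sqrt{d_1d_2},\qquad \lambda_2=\|M-\delta J\|,\qquad
  \rho=\lambda_2/\lambda_1 .
\]
The rows and the columns of $M-\delta J$ have squared norms
$(1-\delta)d_1$ and $(1-\delta)d_2$. This gives the standard bound
\begin{equation}\label{eq:trace}
  \lambda_2^2\ge(1-\delta)\max\{d_1,d_2\}\ge(1-\delta)\lambda_1 .
\end{equation}

\section{Ingleton bound for arbitrary pairs}\label{s:bound}
If $\rho=0$, then $X$ and $Y$ are independent and $\ing\ge0$. In this
section we assume $\rho>0$. An expression such as $p(x|a)$ is regarded as
a random variable, evaluated at a random atom $(x,y,a,b)$ of the
quadruple.

\subsection{Likelihood ratios}
Define
\begin{gather*}
  f=\frac{p(x|a)}{p(x)},\quad g=\frac{p(y|a)}{p(y)},\quad
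  h=\frac{p(x,y|a)}{p(x,y)},\quad
  R_A=\frac{p(x|a)p(y|a)}{p(x,y|a)},\quad
  M_A=\frac{\sqrt{fg}}{\rho\,h},\\
  R_0=\frac{p(a)p(b)}{p(a,b)},\qquad
  S_X=\frac{p(x)p(a|x)p(b|x)}{p(a,b)},\qquad
  S_Y=\frac{p(y)p(a|y)p(b|y)}{p(a,b)}.
\end{gather*}
Let $f_B,g_B,h_B,R_B,M_B$ be defined as in the first line, with $b$ in
place of $a$. Finally, put
\[
  Z=R_AR_BR_0\,\frac{p(x,y)}{p(x)p(y)},\qquad
  \kappa=\frac{\rho^2}{\sqrt{p(x|y)p(y|x)}}
        =\frac{\rho^2\sqrt{p(x)p(y)}}{p(x,y)} .
\]
Then $\E\log Z=-\ing(X,Y,A,B)$.

\begin{lemma}\label{p:ratios}
Each of $R_A,R_B,R_0,S_X,S_Y,f/h,g/h$ has expectation at most $1$.
Moreover,
\begin{align}
  Z&=\frac{fg}{h}\,R_BR_0,\label{eq:Z1}\\
  Z&=\kappa\,M_AM_B\sqrt{S_XS_Y}.\label{eq:Z2}
\end{align}
\end{lemma}
\begin{proof}
The expectations of $R_A$, $R_0$, $f/h$ and $S_X$ are bounded by the
total masses of the distributions
\[
  p(a)p(x|a)p(y|a),\qquad p(a)p(b),\qquad p(a)p(x|a)p(y|x),\qquad
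  p(x)p(a|x)p(b|x),
\]
respectively; for the last one we use $p(x,a,b)\le p(a,b)$. The other
three cases are symmetric. Identity~\eqref{eq:Z1} holds because
$fg/h=R_A\,p(x,y)/(p(x)p(y))$. Since $S_X=R_0\,p(x)ff_B$ and
$S_Y=R_0\,p(y)gg_B$, the right-hand side of~\eqref{eq:Z2} equals
\[
  \frac{p(x)p(y)}{p(x,y)}\cdot\frac{fg}{h}\cdot\frac{f_Bg_B}{h_B}
  \cdot R_0=Z.\qedhere
\]
\end{proof}

We attach to each atom four points of the real line:
\[
  u=\log f,\qquad w=-\log(\rho^2g),\qquad
  u'=-\log p(x|b),\qquad w'=\log\bigl(p(y|b)/\rho^2\bigr).
\]
They are functions of $(x,a)$, $(y,a)$, $(x,b)$ and $(y,b)$,
respectively, and
\begin{equation}\label{eq:levels}
  e^{(u-w)/2}=\rho\sqrt{fg},\qquad
  e^{u-u'}=S_X/R_0,\qquad e^{w'-w}=S_Y/R_0 .
\end{equation}

\subsection{A mixing lemma}
The expectation of $M_A$ can be large, but it becomes bounded after
multiplication by a suitable kernel.

\begin{lemma}\label{p:mixing}
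Let $k(s,t)=\langle\varphi_s,\psi_t\rangle$ for $s,t\in\R$, where
$\varphi_s,\psi_t$ are vectors of norm at most $1$ in a real Hilbert
space. If $0\le k(s,t)\le e^{(s-t)/2}$ for all $s,t$, then
$\E[M_A\,k(u,w)]\le2$.
\end{lemma}
\begin{proof}
Fix an atom $a$. Put $F(x)=\sqrt f\,\varphi_u$ and
$G(y)=\sqrt g\,\psi_w$, with $F(x)=0$ if $p(x|a)=0$ and $G(y)=0$ if
$p(y|a)=0$. Under the unconditioned law of $(X,Y)$ we have
$\E\|F\|^2\le1$ and $\E\|G\|^2\le1$. By~\eqref{eq:levels},
$0\le\langle F(x),G(y)\rangle\le\rho fg$, and therefore
\[
  \langle\E F,\E G\rangle
  =\sum_{x,y}p(x)p(y)\langle F(x),G(y)\rangle
  \le\rho\sum_{x,y}p(x|a)p(y|a)=\rho .
\]
Now~\eqref{eq:rho} gives
\[
  \E[M_A\,k(u,w)\mid a]
  \le\frac1\rho\sum_{x,y}p(x,y)\langle F(x),G(y)\rangle\le2.\qedhere
\]
\end{proof}

\subsection{Non-critical atoms}
\begin{definition}
An atom is \emph{critical for $A$} if
\[
  f>1,\qquad g>1,\qquad u>w+1,\qquad u'>w+1,\qquad w'<u-1 .
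\]
The set of such atoms is denoted by $\Ccal_A$. The set $\Ccal_B$ is
defined by exchanging the roles of $A$ and $B$.
\end{definition}

\begin{proposition}\label{p:easy}
$\E\bigl[Z^{1/4}(1-\one_{\Ccal_A})\bigr]\le2.2$.
\end{proposition}
\begin{proof}
The unit vectors $\varphi_s(z)=e^{(s-z)/2}\one_{z\ge s}$ in $L^2(\R)$
satisfy $\langle\varphi_s,\varphi_t\rangle=e^{-|s-t|/2}$. By
Lemma~\ref{p:mixing}, the random variable $K:=M_Ae^{-|u-w|/2}$ has
expectation at most $2$. By~\eqref{eq:levels},
$fg/h=K\max\{1,e^{u-w}\}$.

Consider an atom outside $\Ccal_A$. If $f\le1$ or $g\le1$, then
$fg/h\le f/h+g/h$. If $u\le w+1$, then $fg/h\le eK$. Otherwise $u>w+1$,
and either $u-w\le u-u'+1$ or $u-w\le w'-w+1$. In this case
\eqref{eq:levels} gives $fg/h\le eK(S_X+S_Y)/R_0$. So in all cases
\eqref{eq:Z1} implies
\[
  Z\le(f/h+g/h+eK)\cdot R_B\cdot(R_0+S_X+S_Y).
\]
By H\"older's inequality the expectation in question is at most
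$\bigl(3(2+2e)\bigr)^{1/4}<2.2$.
\end{proof}

\subsection{Critical atoms}
\begin{proposition}\label{p:hard}
$\E\bigl[M_A^{1/2}(S_XS_Y)^{1/8}\,\one_{\Ccal_A}\bigr]\le45.3$.
\end{proposition}
\begin{proof}
\textbf{Step 1: measures on the line.}
Let $\alpha_{x,b}$ and $\beta_{y,b}$ be the probability measures on $\R$
with densities $e^{z-u'}\one_{z<u'}$ and $e^{w'-z}\one_{z>w'}$. Put
\[
  \alpha_x=\sum_bp(b|x)\alpha_{x,b},\qquad
  \beta_y=\sum_bp(b|y)\beta_{y,b},\qquad
  \alpha=\sum_xp(x)\alpha_x .
\]
On $\Ccal_A$ the interval $[w,u]$ contains the unit interval with right
end $\min\{u,u'\}$, and also the unit interval with left end
$\max\{w,w'\}$. Let $c=1-e^{-1}$. By~\eqref{eq:levels}, the first
interval has $\alpha_{x,b}$-measure $c\min\{1,S_X/R_0\}$ and the second
has $\beta_{y,b}$-measure $c\min\{1,S_Y/R_0\}$. Thus on $\Ccal_A$
\begin{equation}\label{eq:mass}
  \alpha_{x,b}([w,u])\ge\frac{c\,S_X}{S_X+R_0},\qquad
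  \beta_{y,b}([w,u])\ge\frac{c\,S_Y}{S_Y+R_0}.
\end{equation}

Let $\mu_0$ be the probability measure with density $\frac14e^{-|z|/2}$,
and let $\mu=(\alpha+\mu_0)/2$. Write $L=2\log(1/\rho)\ge0$. On $\Ccal_A$
we have $u>0$, $w<L$ and $u-w>1$, so $[w,u]$ contains a unit interval
that meets $[0,L]$. Among such unit intervals, $[L,L+1]$ has the least
$\mu_0$-measure. Hence on $\Ccal_A$
\begin{equation}\label{eq:floor}
  \mu([w,u])\ge\tfrac14(1-e^{-1/2})\,\rho\ge\rho/11 .
\end{equation}

\smallskip\noindent
\textbf{Step 2: dyadic decomposition.}
The measure $\mu$ has a positive density. For $n\ge0$ cut $\R$ into $2^n$
consecutive intervals of $\mu$-measure $2^{-n}$, assigning each cut point
to the interval on its right. We call them \emph{$n$-cells}. Each
$n$-cell consists of a left and a right $(n+1)$-cell. Let $k_n(s,t)=1$ if
some $n$-cell has $t$ in its left half and $s$ in its right half, and
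$k_n(s,t)=0$ otherwise. For $s>t$ there is exactly one $n$ with
$k_n(s,t)=1$. So the events
\[
  \Ccal_n:=\Ccal_A\cap\{k_n(u,w)=1\},\qquad n\ge0,
\]
partition $\Ccal_A$.

Take an orthonormal family $(e_I)$ indexed by the $n$-cells. Put
$\varphi_s=e_I$ if $s$ is in the right half of $I$, put $\psi_t=e_I$ if
$t$ is in the left half of $I$, and let the remaining $\varphi_s,\psi_t$
be zero. Then $k_n(s,t)=\langle\varphi_s,\psi_t\rangle$, and this
vanishes unless $s>t$. Lemma~\ref{p:mixing} gives
\begin{equation}\label{eq:scale}
  \E[M_A\one_{\Ccal_n}]\le2 .
\end{equation}

\smallskip\noindent
\textbf{Step 3: decay in $n$.}
Fix $n$ such that $\Ccal_n$ is not empty. On $\Ccal_n$ the interval
$[w,u]$ lies in one $n$-cell, so $\rho\le11\cdot2^{-n}$
by~\eqref{eq:floor}. For an arbitrary atom let $I_u$ and $I_w$ be the
$n$-cells containing $u$ and $w$. With the convention $0/0=0$, define
\[
  V_1=S_X\frac{\alpha_{x,b}(I_u)}{\alpha_x(I_u)},\qquad
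  V_2=S_Y\frac{\beta_{y,b}(I_w)}{\beta_y(I_w)},\qquad
  V_3=\sum_{n\text{-cells }I}\alpha_x(I)\beta_y(I).
\]
The cell $I_u$ depends only on $(x,a)$, and $p(x,a,b)\le p(a,b)$. Hence
\[
  \E V_1\le\sum_{x,a}p(x,a)\sum_bp(b|x)
  \frac{\alpha_{x,b}(I_u)}{\alpha_x(I_u)}\le1 .
\]
Likewise $\E V_2\le1$. The probability vectors $(\alpha_x(I))_I$ and
$(\beta_y(I))_I$ have Euclidean norm at most $1$, and $\alpha\le2\mu$. A
second application of~\eqref{eq:rho} therefore gives
\[
  \E V_3\le\max_I\alpha(I)+\rho\le13\cdot2^{-n}.
\]
On $\Ccal_n$ we have $I_u=I_w\supset[w,u]$, so by~\eqref{eq:mass}
\[
  V_1V_2V_3\ge S_XS_Y\,\alpha_{x,b}([w,u])\,\beta_{y,b}([w,u])
  \ge\frac{c^2(S_XS_Y)^2}{(S_X+R_0)(S_Y+R_0)} .
\]
Using this, H\"older's inequality and~\eqref{eq:scale}, we obtain
\begin{align*}
  \E\bigl[M_A^{1/2}(S_XS_Y)^{1/8}\one_{\Ccal_n}\bigr]
  &\le\E\Bigl[(M_A\one_{\Ccal_n})^{1/2}
     \bigl(c^{-2}V_1V_2V_3(S_X+R_0)(S_Y+R_0)\bigr)^{1/16}\Bigr]\\
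  &\le\sqrt2\,\bigl(52\,c^{-2}\,2^{-n}\bigr)^{1/16}.
\end{align*}
Since $52c^{-2}<131$, the sum over $n$ is at most
$\sqrt2\cdot131^{1/16}/(1-2^{-1/16})<45.3$.
\end{proof}

\subsection{General case}
We now combine the two estimates into a moment bound that implies
Theorem~\ref{th:A}.

\begin{theorem}\label{p:moment}
For every quadruple with $\rho>0$,
\[
  \E\left[\Bigl(\frac{Z}{\max\{1,\kappa\}}\Bigr)^{1/4}\right]\le50 .
\]
\end{theorem}
\begin{proof}
The quantities $Z,\kappa,S_X,S_Y$ are symmetric in $A$ and $B$, so
Propositions~\ref{p:easy} and~\ref{p:hard} also hold for $B$. The atoms
outside $\Ccal_A\cap\Ccal_B$ contribute at most $4.4$. By~\eqref{eq:Z2},
\[
  (Z/\kappa)^{1/4}
  =\bigl(M_A^{1/2}(S_XS_Y)^{1/8}\bigr)^{1/2}
   \bigl(M_B^{1/2}(S_XS_Y)^{1/8}\bigr)^{1/2}.
\]
By the Cauchy--Schwarz inequality, $\Ccal_A\cap\Ccal_B$ contributes at
most $45.3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
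Jensen's inequality and Theorem~\ref{p:moment} give
\[
  -\ing(X,Y,A,B)-\E\log^+\kappa
  =\E\log\frac{Z}{\max\{1,\kappa\}}\le4\log50<16 .
\]
For a uniform pair, $\kappa=\rho^2\sqrt{d_1d_2}=\lambda_2^2/\lambda_1$ at
every atom.
\end{proof}

\section{Examples that are tight up to a constant}\label{s:additive}
Fix $k\ge2$. Let $m=2k-1$ and let $V$ be the additive group of
$m\times m$ matrices over $\F_2$. Let $\Psf\subset V$ be the set of
\emph{rook placements}: matrices with exactly $k$ ones, no two in the
same row or column. Put $d_0=|\Psf|$.

The basic example joins $x\in V$ to $x+P$ for $P\in\Psf$. One rook of
$P$ is chosen; $A$ shows $x$ outside its row, and $B$ shows $x+P$ outside
its column. The violation is $\log k-O(1)$, but the graph does not
expand. We will spread many copies of this graph over a larger set in a
way that is compatible with $A$ and $B$.

\subsection{A random action}
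For a group acting on a finite set $\Omega$, we write $U_v$ for the
permutation operator of a group element $v$ on functions on $\Omega$. We
write $\|\cdot\|_0$ for the operator norm on functions of mean zero.

\begin{lemma}\label{p:action}
Let $q$ be a sufficiently large power of $2$, and let $\Omega=\F_q^7$.
There are maps $\pi_i\colon\Omega\to\F_q^4$, $i\in[m]$, with fibers of
size $q^3$, and a probability distribution on free actions of $V$ on
$\Omega$, such that:
\begin{enumerate}[label=(\roman*)]
\item\label{i:rows} for each of these actions and all $i,v,\omega$, we
  have $\pi_i(v\cdot\omega)=\pi_i(\omega)$ if and only if $v$ vanishes
  outside row $i$;
\item\label{i:variance}
  $\bigl\|\E\bigl(\sum_{P\in\Psf}U_P\bigr)^2\bigr\|_0\le kd_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1: actions of $\F_q^2$.}
Write points of $\Omega$ as
$(\xi,\eta,\zeta)\in\F_q^3\times\F_q^3\times\F_q$. Let
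$Q(\xi)=\xi_0\xi_2-\xi_1^2$, with polar form
$b(\xi,\xi')=Q(\xi+\xi')-Q(\xi)-Q(\xi')$. The vectors
$w_\tau=(1,\tau,\tau^2)$, $\tau\in\F_q$, satisfy $Q(w_\tau)=0$ and
$b(w_\tau,w_{\tau'})=(\tau-\tau')^2$. For each $\tau$ the maps
\[
  T_\tau^{s,t}(\xi,\eta,\zeta)
  =\bigl(\xi+sw_\tau,\ \eta+tw_\tau,\ \zeta+t\,b(\xi,w_\tau)\bigr),
  \qquad(s,t)\in\F_q^2,
\]
form a free action of $\F_q^2$. Choose distinct $c_i\in\F_q$, $i\in[m]$,
let $L_i\subset\F_q^2$ be the line spanned by $(1,c_i)$, and put
\[
  \pi_i(\xi,\eta,\zeta)=\bigl(\eta-c_i\xi,\ \zeta-c_iQ(\xi)\bigr).
\]
The map $T_\tau^{s,t}$ changes $\pi_i$ by
$(t-c_is)\bigl(w_\tau,b(\xi,w_\tau)\bigr)$. This is zero exactly when
$(s,t)\in L_i$.

\smallskip\noindent
\textbf{Step 2: expansion.}
Let $\Pi_\tau$ and $\Pi_{\tau,i}$ be the orthogonal projections that
average over the $T_\tau$-action of $\F_q^2$ and of $L_i$. Let $\Pi$ and
$\Pi_i$ be their means over $\tau$. We claim that
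\begin{equation}\label{eq:proj}
  \|\Pi\|_0\le2/q,\qquad \Bigl\|\sum_i\Pi_i\Bigr\|_0\le1+2m/q .
\end{equation}
All the maps $T_\tau^{s,t}$ commute with translations of $\zeta$. For the
first bound we may therefore restrict to complex functions on which these
translations act by a fixed character $\chi$.

If $\chi$ is trivial, we have functions of $(\xi,\eta)$. A non-trivial
character of $(\xi,\eta)$ is either fixed or annihilated by $\Pi_\tau$.
It is fixed for at most two values of $\tau$, since a non-zero linear
form vanishes on at most two of the $w_\tau$.

Let $\chi$ be non-trivial and $\tau\ne\tau'$. The maps $T_\tau^{s,t}$ and
$T_{\tau'}^{s',t'}$ commute up to the translation of $\zeta$ by
$(st'-ts')(\tau-\tau')^2$. So if $F=\Pi_\tau F$, then the $q^2$ functions
$F\circ T_{\tau'}^{s',t'}$ transform under the $T_\tau$-action by
distinct characters, and they are orthogonal. Thus
$\|\Pi_{\tau'}\Pi_\tau\|\le1/q$. The norm of $\sum_\tau\Pi_\tau$ equals
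that of the block matrix $(\Pi_\tau\Pi_{\tau'})_{\tau,\tau'}$, which is
at most $1+(q-1)/q<2$. This proves the first bound in~\eqref{eq:proj}.

A non-trivial character of $\F_q^2$ is trivial on at most one of the
lines $L_i$. Hence $\sum_i\Pi_{\tau,i}\preceq\mathrm{Id}+m\Pi_\tau$, and
the second bound follows from the first.

\smallskip\noindent
\textbf{Step 3: actions of $V$.}
Choose $\tau\in\F_q$ and $\F_2$-linear maps
$\theta_i\colon\F_2^m\to\F_q$, $i\in[m]$, uniformly and independently.
Let a matrix $v$ with rows $v_i$ act by $T_\tau^{\theta(v)}$, where
$\theta(v)=\sum_i\theta_i(v_i)(1,c_i)$. If $v_i$ is the only non-zero row
of $v$, then $\theta(v)$ is uniform on $L_i$ and $\E U_v=\Pi_i$. If $v$
has at least two non-zero rows, then $\theta(v)$ is uniform on $\F_q^2$
and $\E U_v=\Pi$.

A fraction $k/m$ of the placements have a rook in row $i$, and this rook
can be moved within its row in $m-k=k-1$ ways. So there are
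$d_0k(k-1)/m$ ordered pairs $P\ne P'$ that differ only in row $i$.
Expanding $(\sum_PU_P)^2=\sum_{P,P'}U_{P+P'}$ and using~\eqref{eq:proj},
we get, as $q\to\infty$,
\[
  \Bigl\|\E\Bigl(\sum_PU_P\Bigr)^2\Bigr\|_0
  \le d_0\Bigl(1+\frac{k(k-1)}{m}\Bigr)+o(1).
\]
Here $1+k(k-1)/m<1+k/2\le k$.

Finally, condition on the event that $\theta(v)\notin L_i$ for all $i$
and all $v$ having a non-zero row other than row $i$. Its probability is
at least $1-m|V|/q$, so the conditioning changes the above expectation by
$o(1)$, and \ref{i:variance} holds for large $q$. By Step~1 this event
implies~\ref{i:rows}. Applying~\ref{i:rows} to two different rows shows
that the action is free.
\end{proof}

\subsection{Gluing the copies}
We use the following matrix concentration inequality.

\begin{theorem}[Brailovskaya and van Handel
  {\cite[Section~2]{BvH24}}]\label{p:BvH}
Let $W$ be a sum of independent centered real $n\times n$ random
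matrices, $n\ge2$, each of norm at most $r$. Let
$\sigma^2=\max\{\|\E WW^{\top}\|,\|\E W^{\top}W\|\}$, and let $\nu^2$ be
the norm of the $n^2\times n^2$ covariance matrix of the entries of $W$.
Then, with a universal constant $C$,
\[
  \E\|W\|\le2\sigma+C\bigl(\nu^{1/2}\sigma^{1/2}(\log n)^{3/4}
  +r^{1/3}\sigma^{2/3}(\log n)^{2/3}+r\log n\bigr).
\]
\end{theorem}

\begin{proposition}\label{p:rooks}
For every integer $k\ge2$ there is a quadruple $(X,Y,A,B)$ in which
$(X,Y)$ is a uniform pair with $d_1=d_2$, and
\[
  \lambda_2^2/\lambda_1\le9k,\qquad \ing(X,Y,A,B)\le-\log(k/9).
\]
\end{proposition}
\begin{proof}
\textbf{Construction of $(X,Y)$.}
Fix a large $q$ as in Lemma~\ref{p:action}, and let $N=q^7/|V|$. Choose a
random action from that lemma, number its $N$ orbits in a uniformly
random order, and pick a uniformly random point $\omega_n$ in the $n$-th
orbit. This gives a random bijection
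\[
  \varphi\colon[N]\times V\to\Omega,\qquad\varphi(n,x)=x\cdot\omega_n .
\]
Let $\psi(n,y)=\varphi'(n,y^{\top})$, where $\varphi'$ is an independent
copy of $\varphi$. For a large integer $D$ take independent copies
$(\varphi_{st},\psi_{st})$, $s,t\in[D]$, of the pair $(\varphi,\psi)$.
The graph $\Gsf$ has both parts equal to $[D]\times\Omega$, and its edges
are the pairs
\begin{equation}\label{eq:edges}
  X=\bigl(s,\varphi_{st}(n,x)\bigr),\qquad
  Y=\bigl(t,\psi_{st}(n,x+P)\bigr),
\end{equation}
with $s,t\in[D]$, $n\in[N]$, $x\in V$ and $P\in\Psf$. Distinct tuples
$(s,t,n,x,P)$ give distinct edges, and every vertex has degree
$Dd_0=\lambda_1$.

\smallskip\noindent
\textbf{The spectrum.}
The biadjacency matrix $M$ consists of $D^2$ independent blocks $M_{st}$,
each with all row and column sums equal to $d_0$. The points
$\varphi(n,x)$ and $\psi(n,y)$ are independent and uniform, so
$\E M=(d_0/q^7)J$. Thus $\lambda_2=\|W\|$ for $W=M-\E M$.

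We have $M_{st}M_{st}^{\top}=(\sum_PU_P)^2$ for the action that defines
$\varphi_{st}$. The matrix $M_{st}^{\top}M_{st}$ has the same
distribution, because $\Psf$ is invariant under transposition. Centering
a block removes exactly its component on constant functions. So
Lemma~\ref{p:action}\ref{i:variance} gives $\sigma^2\le Dkd_0$ in
Theorem~\ref{p:BvH}. We can take $r=d_0$. The covariance matrix is block
diagonal with identical blocks, so $\nu$ does not depend on $D$.
Therefore $\E\lambda_2\le(2+o(1))\sqrt{Dkd_0}$ as $D\to\infty$. By
Markov's inequality, for large $D$ we have $\lambda_2^2\le9k\lambda_1$
with probability at least $1/4$.

\smallskip\noindent
\textbf{The $\ing$-expression.}
Entropies are computed with all the bijections fixed. Choose
$(s,t,n,x,P)$ uniformly, and let $(i,j)$ be the position of a uniformly
chosen rook of $P$. Define $X,Y$ by~\eqref{eq:edges}, put $y=x+P$, and
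let
\[
  A=\bigl(i,s,\pi_i(\varphi_{st}(n,x))\bigr),\qquad
  B=\bigl(j,t,\pi_j(\psi_{st}(n,y))\bigr).
\]
By Lemma~\ref{p:action}\ref{i:rows}, once $(s,t,n)$ is given, $A$ is
equivalent to $i$ together with the entries of $x$ outside row $i$.
Similarly, $B$ is equivalent to $j$ together with the entries of $y$
outside column $j$. Let $P^-$ be $P$ with the chosen rook removed. It has
$k$ empty rows and $k$ empty columns. We estimate the four terms of
identity~\eqref{eq:four} from Appendix~\ref{s:shannon}.
\begin{itemize}
\item Given $Y$, the variable $B$ is equivalent to $j$. Given $XY$, the
  index $j$ is uniform on $k$ values. So $I(X;B|Y)\le\log(m/k)<\log2$.
\item Given $X$, the variable $A$ is equivalent to $i$. The pair $(X,B)$
  is a function of $(s,t,n,x,j,P^-)$, and given this tuple $i$ is uniform
  on $k$ values. So $I(A;B|X)\le\log(m/k)<\log2$.
\item The pair $(Y,A)$ is a function of $(s,t,n,y,i,P^-)$. Given this
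  tuple, $j$ is uniform on $k$ values and is determined by $X$. So
  $H(X|YA)\ge\log k$.
\item The triple $(A,B,n)$ determines $x+y$ outside row $i$ and column
  $j$. Hence it determines $P$, and then every entry of $x$ except
  $x_{ij}$. So $H(X|AB)\le\log2+H(n|AB)$.
\end{itemize}
Thus $\ing(X,Y,A,B)\le\log(8/k)+H(n|AB)$.

The pair $(A,B)$ specifies $s,t$, a fiber of $\pi_i$ and a fiber of
$\pi_j$. Call $n'$ a candidate if $\varphi_{st}(n',V)$ meets the first
fiber and $\psi_{st}(n',V)$ meets the second. The true value $n$ is a
candidate. Since $\log(1+z)\le z$, the entropy $H(n|AB)$ is at most the
mean number of other candidates.

Now average over the bijections. A fiber meets at most $q^3$ orbits, and
the orbits are numbered at random, independently on the two sides. So a
fixed $n'\ne n$ is a candidate with probability at most
$(q^3/(N-1))^2$. The mean of $H(n|AB)$ is therefore at most $q^6/(N-1)$,
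which is below $1/100$ if $q$ was chosen large enough. Then
$H(n|AB)\le1/10<\log(9/8)$ with probability at least $9/10$. Hence some
choice of the bijections has both required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
The upper bound is~\eqref{eq:uniform}. Example~\ref{ex:plane} with $A=X$
and $B=Y$ gives $\Phi(\Delta)\ge0$, which suffices for $\Delta\le5$. For
$\Delta>5$ apply Proposition~\ref{p:rooks} with
$k=\lfloor e^\Delta/9\rfloor\ge e^\Delta/10$. This gives
$\Phi(\Delta)\ge\Delta-\log90>\Delta-5$.
\end{proof}

\section{Examples with prescribed degrees}\label{s:degrees}
\subsection{Graphs from progression-free sets}
Call $R\subset\Z_N$ \emph{progression-free} if $r_1+r_2=2r$ with
$r_1,r_2,r\in R$ forces $r_1=r_2=r$. Behrend's theorem~\cite{Beh46},
applied to the integers between $1$ and $N/2$, gives for every $N\ge2$
such a set with
\begin{equation}\label{eq:behrend}
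  \log(N/|R|)=O\bigl(\sqrt{\log N}\bigr).
\end{equation}

\begin{proposition}\label{p:family}
Let $t,N,K,D,F$ be positive integers with $N\ge2$, $K\le N$ and
$D\le2^{tN}$. Let $R\subset\Z_N$ be non-empty and progression-free. There
is a quadruple $(X,Y,A,B)$ in which $(X,Y)$ is a uniform pair, and
\begin{enumerate}[label=(\roman*)]
\item\label{i:deg} $d_1=FD\,(K^2N)^t$ and $d_2=DN^t$;
\item\label{i:spec} $\lambda_2^2\le10tKN\cdot FD\,(20KN^2)^t$;
\item\label{i:ing} $\ing(X,Y,A,B)\le-t\log\bigl(|R|^3/(2N^2)\bigr)$;
\item\label{i:ent} $H(XYAB)=O(tKN+\log F)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Construction of $(X,Y)$.}
Let $V$ be the vector space over $\F_2$ with basis $e^{l}_{i,j,c}$, where
$l\in[t]$, $i,j\in[K]$ and $c\in\Z_N$. For $\sigma,\tau\in[K]^t$ and
$z\in\Z_N^t$ put
\[
  e(\sigma,\tau,z)=\sum_le^l_{\sigma_l,\tau_l,z_l},\qquad
  V_{\sigma\tau}=\spn\{e^l_{i,j,c}: i=\sigma_l\text{ or }j=\tau_l\}.
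\]
Let $m=5tKN$ and $\Gamma=\F_2^m$. Choose a linear map
$\theta\colon V\to\Gamma$ and elements $g_\omega\in\Gamma$,
$\omega\in[D]$, uniformly and independently. We require that
\begin{equation}\label{eq:inj}
  \text{for all $\sigma,\tau$ the map }
  (\xi,\omega)\mapsto\theta\xi+g_\omega
  \text{ is injective on }V_{\sigma\tau}\times[D].
\end{equation}
A failure means that $\theta\xi+g_\omega+g_{\omega'}=0$ for some
$\xi\in V_{\sigma\tau}$, where $\xi\ne0$ or $\omega\ne\omega'$. Each such
event has probability $2^{-m}$, and their number is at most
$K^{2t}2^{t(2K-1)N}D^2\le2^{4tKN}$. So~\eqref{eq:inj} fails with
probability at most $2^{-tKN}\le1/4$.

The left part of the graph is $\Gamma$, and the right part is
$[K]^t\times[K]^t\times[F]\times\Gamma$. The edges are the pairs
\begin{equation}\label{eq:edges2}
  X=x,\qquad Y=(\sigma,\tau,\eta,y),\qquad\text{where }
  y=x+\theta e(\sigma,\tau,z)+g_\omega
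\end{equation}
for some $z\in\Z_N^t$ and $\omega\in[D]$. Under~\eqref{eq:inj} an edge
determines $z$ and $\omega$, and~\ref{i:deg} follows.

\smallskip\noindent
\textbf{The spectrum.}
Let $M$ be the biadjacency matrix. Under~\eqref{eq:inj}, each character
$\chi$ of $\Gamma$ is an eigenvector of $MM^{\top}$ with eigenvalue
\[
  F\Bigl(\sum_\omega\chi(g_\omega)\Bigr)^2\prod_{l\in[t]}q_l(\chi),
  \qquad
  q_l(\chi):=\sum_{i,j\in[K]}
  \Bigl(\sum_{c\in\Z_N}\chi(\theta e^l_{i,j,c})\Bigr)^2 .
\]
For a fixed non-trivial $\chi$, all the signs in this expression are
independent and uniform. If $S$ is a sum of $N$ such signs and $\gamma$
is an independent standard Gaussian, then
$\E e^{S^2/(4N)}=\E e^{\gamma S/\sqrt{2N}}\le\E e^{\gamma^2/4}=\sqrt2$.
Since $K\le N$ and $tKN\ge2$, the inequalities of Markov and Hoeffding
give
\begin{align*}
  \mathbb{P}\Bigl[\sum_lq_l(\chi)>20tKN^2\Bigr]
  &\le2^{tK^2/2}e^{-5tKN}\le2^{-m-2},\\
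  \mathbb{P}\Bigl[\Bigl(\sum_\omega\chi(g_\omega)\Bigr)^2>2mD\Bigr]
  &\le2e^{-m}\le2^{-m-2}.
\end{align*}
With probability at least $1/4$, condition~\eqref{eq:inj} holds and
neither event occurs for any non-trivial $\chi$. Fix such $\theta$ and
$(g_\omega)$. The inequality of arithmetic and geometric means gives
$\prod_lq_l(\chi)\le(20KN^2)^t$, which proves~\ref{i:spec}.

\smallskip\noindent
\textbf{The $\ing$-expression.}
Choose $x,\sigma,\tau,\eta,z,\omega$ and $r\in R^t$ uniformly and
independently, and define $X,Y$ by~\eqref{eq:edges2}. Put $a=z-r$,
$b=z+r$, and
\begin{align*}
  P&=\spn\{e^l_{\sigma_l,j,c}: l\in[t],\ j\in[K],\ c\in a_l+R\},
  &A&=(\sigma,a,\ x+\theta P),\\
  Q&=\spn\{e^l_{i,\tau_l,c}: l\in[t],\ i\in[K],\ c\in b_l-R\},
  &B&=(\tau,b,\ y+\theta Q).
\end{align*}
The size of the sample space gives~\ref{i:ent}. Both $P$ and $Q$ lie in
$V_{\sigma\tau}$ and contain $e(\sigma,\tau,z)$. Hence
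\begin{equation}\label{eq:cosets}
  x+\theta P=y+g_\omega+\theta P,\qquad
  y+\theta Q=x+g_\omega+\theta Q .
\end{equation}
If $a_l+r'=b_l-r''$ with $r',r''\in R$, then $r'+r''=2r_l$. So
$(a_l+R)\cap(b_l-R)=\{z_l\}$, and $\dim(P\cap Q)=t$. Note also that $y$,
like $x$, is uniform and independent of $(\sigma,\tau,\eta,z,\omega,r)$.
We again estimate the terms of~\eqref{eq:four}.
\begin{itemize}
\item Given $Y$, the variable $B$ is equivalent to $b$. Given $XY$, the
  vector $b$ is uniform on $z+R^t$. So $I(X;B|Y)\le t\log(N/|R|)$.
\item Given $X$, the variable $A$ is a function of $(\sigma,a)$, and
  by~\eqref{eq:cosets} $B$ is a function of $(\tau,b,\omega)$. So
  $I(A;B|X)\le I(a;b)=t\log(N/|R|)$. Here we use that doubling is
  injective on $R$.
\item By~\eqref{eq:cosets}, $(Y,A)$ is a function of
  $(\sigma,\tau,\eta,y,\omega,a)$. Given this tuple, $z$ is uniform on
  $a+R^t$, and by~\eqref{eq:inj} it is determined by $X$. So
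  $H(X|YA)\ge t\log|R|$.
\item The pair $(A,B)$ determines $P$, $Q$ and the coset
  $g_\omega+\theta(P+Q)$. By~\eqref{eq:inj} it determines $\omega$, and
  then $x$ modulo $\theta P\cap\theta Q=\theta(P\cap Q)$. So
  $H(X|AB)\le t\log2$.
\end{itemize}
Substituting these estimates in~\eqref{eq:four} gives~\ref{i:ing}.
\end{proof}

\subsection{Choice of the parameters}
\begin{proof}[Proof of Theorem~\ref{th:C}]
Let $k=\min\{v,\frac{h_1-h_2}{2}\}$. Take
\[
  t=n,\quad N=\lceil e^{vn}\rceil,\quad K=\lceil e^{kn}\rceil,\quad
  D=\lceil e^{(h_2-v)n^2}\rceil,\quad
  F=\lceil e^{(h_1-h_2-2k)n^2}\rceil,
\]
and let $R$ satisfy~\eqref{eq:behrend}. Since $v>0$,
Proposition~\ref{p:family} applies for large $n$. Its parts
\ref{i:deg}, \ref{i:ing} and~\ref{i:ent} give the required estimates for
the degrees, for $\ing$ and for the entropy. Part~\ref{i:spec} gives
\[
  2\log\lambda_2\le(h_1-k+v)n^2+O(n).
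\]
If $k=v$, then $h_1-k+v=h_1\le\ell$. Otherwise
$h_1-k+v=\frac{h_1+h_2}{2}+v\le\ell$.
\end{proof}

\begin{remark}
Inequality~\eqref{eq:proposed} remains false if its error term is relaxed
to $o(H(XYAB))$. In Proposition~\ref{p:family} fix $N$ and $R$ with
$|R|^3>40N^2$, take $K=N$ and $D=F=1$, and let $t\to\infty$. Then
$H(XYAB)=O(t)$ and $\log(\lambda_2^2/d_1)\le t\log20+O(\log t)$, while
the violation is at least $ct$ with a constant $c>\log20$.
\end{remark}

\section{Discussion}\label{s:discussion}
\subsection{Explicit constants in the residual term}
The open problem in~\cite[Section~7.1.3]{MR26a} asks for the best
constants in an error term of the form
\[
  C_1\log H(XYAB)-C_2\log\bigl(1-e^{-I(X;Y)}\bigr)+C_3 .
\]
One can take $C_1=0$, $C_2=1$ and $C_3=16$.

\begin{corollary}
For every uniform pair with $I(X;Y)>0$ and all $A,B$,
\[
  \ing(X,Y,A,B)\ge\log\frac{\lambda_1}{\lambda_2^2}
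  +\log\bigl(1-e^{-I(X;Y)}\bigr)-16 .
\]
\end{corollary}
\begin{proof}
By~\eqref{eq:trace},
$\max\{1,\lambda_2^2/\lambda_1\}\le\lambda_2^2/((1-\delta)\lambda_1)$.
Now apply~\eqref{eq:uniform}.
\end{proof}

No value $C_2<1$ is admissible, whatever $C_1$ and $C_3$ are. Indeed, the
graph $K_{n,n}$ with a perfect matching removed has $\lambda_1=n-1$,
$\lambda_2=1$ and $1-\delta=1/n$, while $\ing(X,Y,X,Y)=0$. We have not
determined the best $C_3$, and we made no attempt to optimize the
constants $5$ and $16$.

\subsection{On the tightness of the bounds}
Theorem~\ref{th:B} has a bounded error but leaves the degrees free, while
Theorem~\ref{th:C} controls the degrees at the price of an unbounded
lower-order term.

\begin{question}
For which ranges of $d_1,d_2,\lambda_2$ is~\eqref{eq:both} attained up to
an additive constant?
\end{question}

Theorem~\ref{th:C} concerns the worst graph with given parameters, and
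particular unbalanced expanders may behave better. For a point of
$\F_q^2$ and a polynomial of degree at most two passing through it, the
spectrum given in~\cite[Section~6.2]{MR26a} and Theorem~\ref{th:A} yield
$\ing\ge-\frac12\log q-16$.

\begin{question}
Is $\ing(X,Y,A,B)$ bounded below by an absolute constant for these pairs?
\end{question}

\begin{thebibliography}{MMRV02}

\bibitem[AR94]{AR94} N.~Alon and Y.~Roichman.
Random Cayley graphs and expanders.
\emph{Random Structures Algorithms} 5 (1994), 271--284.

\bibitem[Beh46]{Beh46} F.~A.~Behrend.
On sets of integers which contain no three terms in arithmetical
progression. \emph{Proc. Natl. Acad. Sci. USA} 32 (1946), 331--332.

\bibitem[BvH24]{BvH24} T.~Brailovskaya and R.~van Handel.
Universality and sharp matrix concentration inequalities.
\emph{Geom. Funct. Anal.} 34 (2024), 1734--1838.

\bibitem[CC26]{CC26} L.~Csirmaz and E.~P.~Csirmaz.
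On the structure and geometry of the Ingleton region for pairs of random
variables. arXiv:2612.04559, 2026.

\bibitem[Csi26]{Csi26} L.~Csirmaz.
Revisiting the stability of the Ingleton inequality: a
tropicalization-free approach. arXiv:2607.16773, 2026.

\bibitem[FHS17]{FHS17} J.~Fox, H.~Huang and B.~Sudakov.
On graphs decomposable into induced matchings of linear sizes.
\emph{Bull. Lond. Math. Soc.} 49 (2017), 45--57.

\bibitem[Ing71]{Ing71} A.~W.~Ingleton.
Representation of matroids. In \emph{Combinatorial Mathematics and its
Applications}, Academic Press, 1971, 149--167.

\bibitem[KP70]{KP70} S.~Kwapie\'n and A.~Pe{\l}czy\'nski.
The main triangle projection in matrix spaces and its applications.
\emph{Studia Math.} 34 (1970), 43--68.

\bibitem[KR13]{KR13} T.~Kaced and A.~Romashchenko.
Conditional information inequalities for entropic and almost entropic
points. \emph{IEEE Trans. Inform. Theory} 59 (2013), 7149--7167.

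\bibitem[MMRV02]{MMRV02} K.~Makarychev, Yu.~Makarychev, A.~Romashchenko
and N.~Vereshchagin.
A new class of non-Shannon-type inequalities for entropies.
\emph{Commun. Inf. Syst.} 2 (2002), 147--166.

\bibitem[MR25]{MR25} R.~Matveev and A.~Romashchenko.
Structural properties of entropic vectors and stability of the Ingleton
inequality. arXiv:2512.02767, 2025.

\bibitem[MR26a]{MR26a} R.~Matveev and A.~Romashchenko.
Spectral conditions for the Ingleton inequality. arXiv:2602.16536, 2026.

\bibitem[MR26b]{MR26b} R.~Matveev and A.~Romashchenko.
Beyond mutual information: extension profiles and shape functions of
random variable pairs. arXiv:2606.23849, 2026.

\bibitem[MS95]{MS95} F.~Mat\'u\v{s} and M.~Studen\'y.
Conditional independences among four random variables I.
\emph{Combin. Probab. Comput.} 4 (1995), 269--278.

\bibitem[NSA26]{NSA26}
\emph{From Ruzsa--Szemer\'edi graphs to non-semialgebraicity of the
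entropy region}. Preprint, arXiv:2612.21228, 2026.

\bibitem[RS78]{RS78} I.~Z.~Ruzsa and E.~Szemer\'edi.
Triple systems with no six points carrying three triangles.
In \emph{Combinatorics (Keszthely, 1976)}, Vol.~II, North-Holland, 1978,
939--945.

\bibitem[ZY97]{ZY97} Z.~Zhang and R.~W.~Yeung.
A non-Shannon-type conditional inequality of information quantities.
\emph{IEEE Trans. Inform. Theory} 43 (1997), 1982--1986.

\bibitem[ZY98]{ZY98} Z.~Zhang and R.~W.~Yeung.
On characterization of entropy function via information inequalities.
\emph{IEEE Trans. Inform. Theory} 44 (1998), 1440--1452.

\end{thebibliography}

\appendix
\section{Shannon-type relations used in the article}\label{s:shannon}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{\thesection.\Alph{lemma}}

\begin{lemma}
For every quadruple $(X,Y,A,B)$,
\begin{equation}\label{eq:four}
  \ing(X,Y,A,B)=I(X;B|Y)+I(A;B|X)-H(X|YA)+H(X|AB).
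\end{equation}
In particular, $\ing(X,Y,A,B)\ge-\min\{H(X|Y),H(Y|X)\}$.
\end{lemma}
\begin{proof}
Both sides of~\eqref{eq:four} expand to
\begin{multline*}
  H(XY)+H(XA)+H(XB)+H(YA)+H(YB)\\
  -H(X)-H(Y)-H(AB)-H(XYA)-H(XYB).
\end{multline*}
It follows that $\ing\ge-H(X|YA)\ge-H(X|Y)$. The other bound holds
because $\ing$ is symmetric in $X$ and $Y$.
\end{proof}

\end{document}
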